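\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xd}{\dot{X}}
\newcommand{\xt}{\tilde{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pir}{PIR}

\title{\bf Sharp Sensitivity Analysis for Multiple Instruments and Multiple Unmeasured Confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}

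\begin{document}
\maketitle

\begin{abstract}
Violations of the assumptions behind regression and instrumental variables can be bounded in terms of partial $R^2$-values. Freidling and Zhao compute the linear causal effects compatible with such bounds when there is one instrument and one unmeasured confounder. We determine this set exactly for any number of instruments and confounders, with direct or comparative bounds placed on the instruments jointly, individually or in groups. The set is described by a $2\times2$ matrix and one inequality per group. As a consequence, two confounders always generate it. One confounder does not: an analysis with a scalar confounder can exclude the true effect although all specified bounds are correct, and its interval can be too short by an arbitrary factor. We also derive a closed-form bound, centred at a $k$-class estimand, and characterize when it is attained. Under the standard bounds the set can be computed exactly in polynomial time, whereas bounds that cut across groups make the problem NP-hard. Finally, bootstrap sensitivity intervals are shown to be asymptotically valid outside an algebraic hypersurface of covariance matrices.
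\end{abstract}

\section{Introduction}

An effect estimated from observational data has a causal meaning only under assumptions that the data cannot confirm. Regression requires that all confounders are measured. The method of instrumental variables (IV) requires that the instruments are unrelated to the missing confounders (exogeneity) and do not act on the outcome directly (exclusion). Sensitivity analysis, which goes back to \citet{cornfield}, replaces such assumptions by bounds on their violation and reports the effects that remain possible. For linear effects, partial $R^2$-values are a common language for these bounds because they do not depend on the scale of the unmeasured variables \citep{imbens,hosman,ch20}.

\citet{fz} treat the regression and IV assumptions together. Let $\beta$ be the coefficient of a treatment $D$ in the regression of an outcome $Y$ on $D$, covariates $X$, an instrument $Z$ and an unmeasured confounder $U$. For scalar $Z$ and $U$, their Proposition~2.1 expresses $\beta$ through two partial correlations, and a further identity ties these to the violations of exogeneity and exclusion. Optimizing under user-specified bounds then gives the partially identified region (PIR). For a vector $U$, their Proposition~2.2 provides the inequality
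\begin{equation}\label{eq:hosman}
(\beta-\beta_{Y\sim D|X,Z})^2\le R^2_{Y\sim U|X,Z,D}\,\frac{R^2_{D\sim U|X,Z}}{1-R^2_{D\sim U|X,Z}}\,\frac{\sigma^2_{Y\sim X+Z+D}}{\sigma^2_{D\sim X+Z}},
\end{equation}
which is due to \citet{hosman} and makes no use of the IV assumptions. They suggest running the scalar analysis with the $R^2$-values of the whole vector $U$. They name multiple instruments, multiple confounders and the asymptotics of the estimated PIR as open problems.

In this work, we find the exact replacement for \eqref{eq:hosman} and draw its consequences:
\begin{enumerate}
\item \textbf{Sharp Region} Theorem~\ref{thm:main} gives the PIR for all dimensions of $Z$ and $U$ and all combinations of the $R^2$-bounds of \citet{fz}. The instruments may be divided into groups, each with its own exogeneity and exclusion bounds. No condition on their strength is needed.
\item \textbf{Closed-form Bound} Theorem~\ref{thm:closed} is an IV counterpart of \eqref{eq:hosman}. It comes with a necessary and sufficient condition for attainment.
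\item \textbf{Number of Confounders} Two confounders generate the whole PIR, however many groups there are. One confounder is not enough, already for a single instrument (Section~\ref{sec:example}).
\item \textbf{Computation} With the standard form of the exogeneity bounds, the PIR can be computed in polynomial time (Proposition~\ref{prop:comp}). Without the group structure the problem is NP-hard and the number of confounders needed is unbounded (Theorem~\ref{thm:limits}).
\item \textbf{Uncertainty Quantification} For generic covariance matrices, the plug-in estimator is asymptotically normal and the bootstrap is consistent (Proposition~\ref{prop:boot}).
\end{enumerate}

Several earlier works are close to ours. \citet{zd} derive omitted variable bias formulas for vector regressors and vector confounders. They measure confounding by canonical correlations, and they observe that the reduction to a scalar confounder fails for indirect effects with several mediators. \citet{ch25} and \citet{yen} allow many omitted variables in an IV analysis, but they consider one instrument, which is valid once these variables are adjusted for. \citet{small} studies overidentified models, and \citet{conley}, \citet{mp}, \citet{watson} and \citet{penn} relax the validity of several instruments through restrictions on coefficients or covariances. The specific difficulty here is that the exclusion parameter $R^2_{Y\sim Z|X,U,D}$ has $U$ in its conditioning set. Unlike the other sensitivity parameters, it can increase when $U$ is replaced by one of its linear combinations.

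The remaining sections proceed as follows. Section~\ref{sec:param} parameterizes the confounder, and Section~\ref{sec:model} defines the sensitivity model and states the main results. Sections~\ref{sec:comp} and~\ref{sec:inference} concern computation and sensitivity intervals. Section~\ref{sec:example} compares one and two confounders in examples, and Section~\ref{sec:discussion} discusses limitations. The proofs are collected in the appendix.

\section{Parameterization in terms of Residual Covariances}\label{sec:param}

We observe $V=(Y,D,X,Z)$, where $Y$ and $D$ are scalar and $Z\in\R^m$. The confounder $U\in\R^k$ is unobserved. All variables are centred and $\var(V,U)$ is positive definite. The instruments are partitioned into groups $Z_1,\ldots,Z_q$ of sizes $m_1,\ldots,m_q$, and $Z_{-l}$ denotes those outside group $l$. The choice $q=1$ treats the instruments jointly, and $q=m$ treats them one at a time.

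\subsection{$R^2$-values}

We write $T^{\perp C}$ for the residual of the linear regression of $T$ on $C$. For scalar $T$, let $\sigma^2_{T\sim C}=\var(T^{\perp C})$ and $R^2_{T\sim U|C}=1-\sigma^2_{T\sim C+U}/\sigma^2_{T\sim C}$. For a vector $T$, we use the largest squared partial canonical correlation $\rho^2_{T\sim U|C}=\max_{v\ne0}R^2_{v^TT\sim U|C}$. The exogeneity and exclusion parameters of group $l$ are
\[
\rho_l^2:=\rho^2_{Z_l\sim U|X,Z_{-l}},\qquad R_l^2:=R^2_{Y\sim Z_l|X,Z_{-l},U,D}.
\]
For $m=1$, these are the squares of the IV sensitivity parameters of \citet{fz}.

Let $W=(Y,D)^T$ and $x_\tau=(1,-\tau)^T$. For a symmetric $2\times2$ matrix $C$, indexed by $Y$ and $D$, write $C[\tau]=x_\tau^TCx_\tau$. If $C_{DD}>0$, then
\begin{equation}\label{eq:square}
C[\tau]=s(C)+C_{DD}\,(\tau-\beta(C))^2,\qquad \beta(C):=\frac{C_{YD}}{C_{DD}},\quad s(C):=C_{YY}-\frac{C_{YD}^2}{C_{DD}}.
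\end{equation}
We write $\preceq$ for the Loewner order, $|\cdot|$ for the Euclidean norm and $\|w\|_C^2=w^TCw$.

\subsection{Parameterization of the Objective}

The observed distribution determines
\[
\Sigma=\var(W^{\perp X,Z}),\qquad K_l=\var(Z_l^{\perp X,Z_{-l}}),\qquad B_l=\Pi_l^TK_l\Pi_l,
\]
where $\Pi_l\in\R^{m_l\times2}$ holds the coefficients of $Z_l$ in the regression of $W$ on $(X,Z)$. The central unobserved quantities are
\[
S=\var(W^{\perp X,Z,U}),\qquad M=\Sigma-S.
\]
The causal effect is $\beta=\beta(S)$ and the ordinary least squares (OLS) estimand is $\beta(\Sigma)$.

Invertible linear transformations of $U$ change none of these quantities, so we normalize $\var(U^{\perp X,Z})=I_k$. Let $L=\cov(U^{\perp X,Z},W)\in\R^{k\times2}$, and let $A_l\in\R^{k\times m_l}$ hold the coefficients of $Z_l$ in the regression of $U$ on $(X,Z)$.

\begin{proposition}\label{prop:param}
\begin{itemize}
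\item[(i)] We have $M=L^TL$, $\var(Z_l^{\perp X,Z_{-l},U})=(K_l^{-1}+A_l^TA_l)^{-1}$ and
\begin{equation}\label{eq:excl}
\frac{s(S)}{1-R_l^2}=\min_{\tau\in\R}\Big\{S[\tau]+\big\|(\Pi_l-A_l^TL)x_\tau\big\|^2_{(K_l^{-1}+A_l^TA_l)^{-1}}\Big\}.
\end{equation}
\item[(ii)] For every distribution of $V$, all matrices $L,A_1,\ldots,A_q$ with $L^TL\prec\Sigma$ are realized by some $U$ on an extension of the probability space. This $U$ can be chosen so that $X$ has coefficient zero in its regression on $(X,Z)$.
\end{itemize}
\end{proposition}

This is the vector omitted variable formula \citep[cf.][Theorem~2]{zd} in coordinates suited to our problem. Its parameters have a dimension that grows with $k$ and $m$, and our task is to eliminate them.

\section{Sensitivity Model}\label{sec:model}

\subsection{Specifying Constraints}

For comparisons with observed covariates, we adopt the assumption of \citet{fz}: $X=(\xd,\xt)$, and $U$ is partially uncorrelated with $\xd$ given $(\xt,Z)$. If no comparisons are made, $\xd$ may be empty. Let $X^I=(\xt,\xd_I)$ for an index set $I$, and let $X^{-j}$ consist of all covariates except $\xd_j$. Put
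\[
\Sigma_I=\var(W^{\perp X^I,Z}),\qquad \Sigma_{-j}=\var(W^{\perp X^{-j},Z}),\qquad K_{l,I}=\var(Z_l^{\perp X^I,Z_{-l}}).
\]

Table~\ref{tab} lists the bounds of \citet[Table~1]{fz} for vectors $U$ and $Z$. The number $c\in[0,1)$ may be a constant, which gives a direct bound, or a multiple of an observed $R^2$- or $\rho^2$-value, which gives a comparative bound. Bounds on signed correlations have no meaning for a vector $U$, so only their symmetric versions appear.

\begin{table}[t]
\centering\small
\caption{\label{tab}Sensitivity bounds and the equivalent constraints.}
\vspace{0.2cm}
\begin{tabular}{lll}
\toprule
Edge & Sensitivity bound & Constraint\\
\midrule
$U\to D$ & $R^2_{D\sim U|X^I,Z}\le c$ & $M_{DD}\le c\,(\Sigma_I)_{DD}$\\[0.7ex]
$U\to Y$ & $R^2_{Y\sim U|X^I,Z}\le c$ & $M_{YY}\le c\,(\Sigma_I)_{YY}$\\[0.7ex]
& $R^2_{Y\sim U|X^I,Z,D}\le c$ & $s(\Sigma_I-M)\ge(1-c)\,s(\Sigma_I)$\\
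\midrule
$U\leftrightarrow Z_l$ & $\rho^2_{Z_l\sim U|X^I,Z_{-l}}\le c$ & $A_l^TA_l\preceq\frac{c}{1-c}K_{l,I}^{-1}$\\[0.7ex]
$Z_l\to Y$ & $R_l^2\le c$ & $R_l^2\le c$\\[0.7ex]
& $R_l^2\le b_{ZY}R^2_{Y\sim\xd_j|X^{-j},Z,U,D}$ & $R_l^2\le b_{ZY}\{1-s(S)/s(\Sigma_{-j}-M)\}$\\
\bottomrule
\end{tabular}
\end{table}

Every combination of these bounds is a special case of the following definition.

\begin{definition}\label{def:model}
A \emph{sensitivity model} consists of
\begin{itemize}
\item an arbitrary set $\Sc\subseteq\{S\colon0\prec S\preceq\Sigma\}$;
\item for each $l$, a set $\Lc_l$ of positive semidefinite $m_l\times m_l$ matrices such that $0\preceq\Lambda'\preceq\Lambda\in\Lc_l$ implies $\Lambda'\in\Lc_l$;
\item for each $l$, an arbitrary function $g_l\colon\Sc\to[0,1]$.
\end{itemize}
A confounder $U$ is \emph{admissible} if it is partially uncorrelated with $\xd$ given $(\xt,Z)$, $S\in\Sc$, and $A_l^TA_l\in\Lc_l$ and $R_l^2\le g_l(S)$ for all $l$. The set of values of $\beta$ over all admissible $U\in\R^k$ is denoted by $\pir_k$.
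\end{definition}

We call the exogeneity constraint of group $l$ \emph{standard} if it has the form $\rho_l^2\le e_l$ with $e_l<1$. If $m_l=1$, any finite, non-empty collection of direct and comparative bounds on $U\leftrightarrow Z_l$ is standard. The \emph{direct model} consists of the bounds
\begin{equation}\label{eq:direct}
R^2_{D\sim U|X,Z}\le a,\qquad R^2_{Y\sim U|X,Z,D}\le b,\qquad\rho_l^2\le e_l,\qquad R_l^2\le g_l,
\end{equation}
with constants in $[0,1)$.

\subsection{The Partially Identified Region}

\begin{theorem}\label{thm:main}
Fix a sensitivity model and $k\ge1$. Let $S\in\Sc$ and $M=\Sigma-S$. There is an admissible $U\in\R^k$ with $\var(W^{\perp X,Z,U})=S$ if and only if $\rank M\le k$ and, for every group $l$, there are $\tau\in\R$ and $h\in\R^{m_l}$ with $hh^T\in\Lc_l$ and
\begin{equation}\label{eq:general}
(1-g_l(S))\Big\{S[\tau]+\big\|\Pi_lx_\tau-\sqrt{M[\tau]}\,h\big\|^2_{(K_l^{-1}+hh^T)^{-1}}\Big\}\le s(S).
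\end{equation}
For a standard exogeneity constraint, the condition on group $l$ is equivalent to
\begin{equation}\label{eq:main}
(1-g_l(S))\,\min_{\tau\in\R}\Big\{S[\tau]+\Big(\sqrt{(1-e_l)B_l[\tau]}-\sqrt{e_lM[\tau]}\Big)_+^2\Big\}\le s(S).
\end{equation}
Hence, $\pir_k$ is the set of values $\beta(S)$ over the matrices $S$ satisfying these conditions. In particular, $\pir_k=\pir_2$ for all $k\ge2$.
\end{theorem}

The number $\tau$ is a candidate for the coefficient of $D$ when $Z_l$ is dropped from the outcome regression. The quantity $B_l[\tau]$ is the variance of $Y-\tau D$ that $Z_l$ appears to explain. The squared term in \eqref{eq:main} is the least part of it that remains after adjusting for the confounder.

Inequality \eqref{eq:hosman} is the statement $\det M\ge0$; see \eqref{eq:det}. A scalar confounder therefore reaches exactly those admissible $S$ for which \eqref{eq:hosman} is an equality.

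\begin{remark}
Suppose that exclusion holds exactly in the direct model, so that all $g_l=0$. Then \eqref{eq:main} forces $\tau=\beta(S)$ and depends only on $\beta(S)$ and $s(S)$. It is weakest for $s(S)=(1-b)s(\Sigma)$. Together with \eqref{eq:det}, this shows that for every $k\ge1$ the PIR consists of those $t$ with
\[
(t-\beta(\Sigma))^2\le\frac{ab}{1-a}\frac{s(\Sigma)}{\Sigma_{DD}},\qquad(1-e_l)B_l[t]\le e_l\{\Sigma[t]-(1-b)s(\Sigma)\}\quad\text{for all }l.
\]
This is a region of Anderson--Rubin type, as in \citet{ch25}.
\end{remark}

\subsection{A Closed-form Bound}

Consider the direct model with one group and $a,b,e,g\in(0,1)$, and drop the index $l$. Define
\[
\kappa=\frac1{(1-e)(1-g)},\qquad Q=B-(\kappa-1)\Sigma=\var(W^{\perp X})-\kappa\,\Sigma,
\]
and
\[
\omega_1=Q_{DD},\qquad d=(1-a)\Sigma_{DD},\qquad\omega_2=\frac{(\kappa-1)\,d}{g}.
\]
We assume $\omega_1>0$, which means $1-R^2_{D\sim Z|X}<(1-e)(1-g)$. Then $\beta_\kappa:=\beta(Q)$ is the $k$-class estimand with parameter $\kappa$. Let $\Delta=-s(Q)$. If $\Delta>0$, put
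\begin{gather*}
t_\pm=\beta_\kappa\pm\sqrt{\Delta(\omega_1^{-1}+\omega_2^{-1})},\qquad\tau_\pm=\frac{\omega_1\beta_\kappa+\omega_2t_\pm}{\omega_1+\omega_2},\\
y_\pm=\frac{1-g}{g}\,d\,(\tau_\pm-t_\pm)^2+\frac{g\kappa}{(\kappa-1)^2}B[\tau_\pm].
\end{gather*}
Let $S_\pm$ be the positive definite matrix with $(S_\pm)_{DD}=d$, $\beta(S_\pm)=t_\pm$ and $s(S_\pm)=y_\pm$.

\begin{theorem}\label{thm:closed}
\begin{itemize}
\item[(i)] Every admissible confounder, of any dimension, satisfies
\begin{equation}\label{eq:closed}
(\beta-\beta_\kappa)^2\le\Delta\,(\omega_1^{-1}+\omega_2^{-1}).
\end{equation}
\item[(ii)] Let $\Delta>0$. Then $t_\pm\in\pir_k$ if and only if $S_\pm\preceq\Sigma$, $y_\pm\ge(1-b)s(\Sigma)$ and $\rank(\Sigma-S_\pm)\le k$.
\item[(iii)] The sets $\pir_k$ are compact. If $\Delta>0$ and an end of $\pir_2$ differs from the corresponding $t_\pm$, then this end is attained by a scalar confounder or by a confounder with $R^2_{Y\sim U|X,Z,D}=b$.
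\end{itemize}
\end{theorem}

The bound \eqref{eq:closed} does not involve $b$. The model is refuted if $\Delta<0$, which happens exactly when $\kappa$ is below the smallest eigenvalue of $\Sigma^{-1}(\Sigma+B)$, the parameter of limited information maximum likelihood. The same algebra makes $k$-class estimators the centres of Anderson--Rubin confidence sets \citep{lb}. Here, $\kappa$ is set by the sensitivity bounds and not by a critical value.

\section{Solving the Optimization Problem}\label{sec:comp}

\subsection{Convex Formulation and Exact Computation}

The function of $\tau$ in \eqref{eq:main} need not be convex. Nevertheless, its convex relaxation is exact.

\begin{proposition}\label{prop:comp}
Consider finitely many bounds from Table~\ref{tab} such that every group has a standard exogeneity constraint.
\begin{itemize}
\item[(i)] Let $k\ge2$ and suppose that all factors $b_{ZY}$ are at most $1$. For given $t$ and $d$, the existence of an admissible $U$ with $\beta=t$ and $S_{DD}=d$ is a convex feasibility problem in $2q+1$ variables. In the direct model, $t\in\pir_k$ if and only if the problem with $d=(1-a)\Sigma_{DD}$ is feasible.
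\item[(ii)] For every $k$, the set $\pir_k$ is a finite union of intervals. If $\var(V)$ and the constants in the bounds are rational, these intervals can be computed exactly in time polynomial in the size of the input.
\end{itemize}
\end{proposition}

\subsection{Bounds that Cut across Groups}

Definition~\ref{def:model} uses the same groups for exogeneity and exclusion. One would like to dispense with this restriction. The next result shows that then neither the reduction to two confounders nor, unless $\mathrm P=\mathrm{NP}$, the tractability survives.

An \emph{unstructured model} consists of any family of bounds $R^2_{T\sim U|C}\le c$, where the scalar $T$ and the vector $C$ are linear functions of $V$, and of $q$ exclusion bounds $R^2_{Y\sim Z_J|X,Z_{-J},U,D}\le g_J$ for arbitrary subsets $J$ of the instruments. The partial uncorrelatedness of $U$ and $\xd$ is such a family with $c=0$, so it may be imposed, relaxed or dropped.

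\begin{theorem}\label{thm:limits}
\begin{itemize}
\item[(i)] In every unstructured model, $\pir_k=\pir_{q+1}$ for all $k\ge q+1$. For every $q\ge1$, there is such a model with $\pir_q\ne\pir_{q+1}$.
\item[(ii)] Combine direct bounds on $U\to D$ and $U\to Y$ with one joint bound on $\rho^2_{Z\sim U|X}$ and a separate exclusion bound for each of the $m$ instruments. Then it is NP-hard to decide whether $0\in\bigcup_k\pir_k$. For every even $m$, there is an instance in which admissible confounders exist and all have dimension at least $m$.
\end{itemize}
\end{theorem}

\citet{penn} prove a hardness result for a different model of invalid instruments with several causal parameters.

\section{Sensitivity Intervals}\label{sec:inference}

Fix $k$ and finitely many bounds from Table~\ref{tab}. For $k=m=1$, the signed bounds of \citet{fz} may be included too. The PIR is then a function of $\Gamma=\var(V)$. Denote its infimum and supremum by $\beta_{\min}(\Gamma)$ and $\beta_{\max}(\Gamma)$, and let $\hat\Gamma$ be the sample covariance matrix of $n$ i.i.d.\ observations.

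\begin{proposition}\label{prop:boot}
There is a non-zero polynomial $P$, depending only on the form and the constants of the model, with the following property. Suppose that $P(\Gamma)\ne0$, that the PIR is non-empty and bounded, and that $\mathbb E|V|^4<\infty$. Then
\[
\sqrt n\,\big(\beta_{\min}(\hat\Gamma)-\beta_{\min}(\Gamma),\ \beta_{\max}(\hat\Gamma)-\beta_{\max}(\Gamma)\big)
\]
converges to a centred normal law, which the nonparametric bootstrap estimates consistently. Suppose also that both limiting variances are positive. Then the interval from the $\alpha/2$ bootstrap quantile of $\beta_{\min}$ to the $1-\alpha/2$ bootstrap quantile of $\beta_{\max}$ contains the PIR with asymptotic probability at least $1-\alpha$.
\end{proposition}

This covers the percentile interval proposed by \citet{fz}. The exceptional set cannot be removed. Take Gaussian data, one relevant instrument, $a,b>0$ and $e=g=0$. The PIR then consists of the two-stage least squares estimand if this lies in the range that \eqref{eq:hosman} allows, and it is empty otherwise. On the boundary between the two cases, the delta method shows that the estimated PIR is empty with probability tending to $1/2$.

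\section{Examples}\label{sec:example}

Section~2.3 of \citet{fz} recommends applying the scalar analysis to a vector $U$, on the grounds that this is generally conservative. This is correct for the first four rows of Table~\ref{tab}. It fails once a positive exclusion bound is added.

Let $Z,\eps_D,\eps_Y$ be independent standard normal variables and suppose there are no covariates. Set
\[
D=\sqrt{5/3}\,Z+\eps_D,\qquad Y=D/\sqrt2+\eps_Y,\qquad(a,b,e,g)=\Big(\frac34,\frac12,\frac15,\frac1{16}\Big).
\]
Then $\kappa=\omega_1=\omega_2=4/3$, $\Delta=1/3$ and $\beta_\kappa=1/\sqrt2$. It follows that $t_-=0$, $\tau_-=1/(2\sqrt2)$ and $y_-=5/8$, and
\[
\Sigma=\begin{pmatrix}3/2&1/\sqrt2\\1/\sqrt2&1\end{pmatrix},\qquad S_-=\begin{pmatrix}5/8&0\\0&1/4\end{pmatrix},\qquad\det(\Sigma-S_-)=\frac5{32}>0.
\]
By Theorem~\ref{thm:closed}, $0\in\pir_2$, whereas $\pir_1$ is a compact subset of $(0,\infty)$. It is non-empty because an independent $U$ is admissible. Thus, there is a Gaussian population with two confounders in which all four bounds hold and the effect is zero, while the scalar analysis concludes that the effect is positive. The discrepancy can be large.

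\begin{proposition}\label{prop:ratio}
Let $\lambda<\sqrt2$ and $m=1$, or let $\lambda<\infty$ and $m=2$. There is a direct model with one group in which $\pir_1$ and $\pir_2$ are non-empty and symmetric about zero, and $\max\pir_2>\lambda\max\pir_1$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The results rest on one observation. Given the $2\times2$ matrix $S$, the groups of instruments do not interact, and the least favourable dependence between $U$ and a group has rank one. An analysis that does not fix the number of confounders therefore needs only one parameter more than the scalar analysis, namely the slack in \eqref{eq:hosman}.

Some questions remain open. Theorem~\ref{thm:main} is exact for all parameter values, but the formula for $t_\pm$ gives the ends of the PIR only under the conditions of Theorem~\ref{thm:closed}(ii). In general, the ends must be computed as in Proposition~\ref{prop:comp}. Proposition~\ref{prop:boot} is a pointwise statement and gives no uniform guarantee near the exceptional hypersurface. Finally, as in \citet{fz}, the effect and the bounds are defined through covariance matrices. Further knowledge about $U$, such as its being binary, could shrink the PIR.

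\appendix

\section{Details on the Parameterization}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:param}}]
(i) Put $\tilde U=U^{\perp X,Z}$ and $\tilde W=W^{\perp X,Z,U}$. Since $\var(\tilde U)=I_k$, we have $W^{\perp X,Z}=L^T\tilde U+\tilde W$ with uncorrelated summands. Hence, $M=L^TL$.

Let $C=(X,Z_{-l})$. Then $U^{\perp C}=A_lZ_l^{\perp C}+\tilde U$, and the Woodbury identity gives
\begin{equation}\label{eq:woodbury}
\var(Z_l^{\perp C,U})=K_l-K_lA_l^T(I_k+A_lK_lA_l^T)^{-1}A_lK_l=(K_l^{-1}+A_l^TA_l)^{-1}.
\end{equation}
Moreover,
\[
W^{\perp C}=\Pi_l^TZ_l^{\perp C}+L^T\tilde U+\tilde W=(\Pi_l-A_l^TL)^TZ_l^{\perp C}+L^TU^{\perp C}+\tilde W.
\]
Partialing out $U^{\perp C}$ yields $W^{\perp C,U}=(\Pi_l-A_l^TL)^TZ_l^{\perp C,U}+\tilde W$, again with uncorrelated summands. The expression in braces in \eqref{eq:excl} is therefore $\var(x_\tau^TW^{\perp C,U})$. Its minimum over $\tau$ is $\sigma^2_{Y\sim D+C+U}$, which equals $s(S)/(1-R_l^2)$.

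(ii) The condition $L^TL\prec\Sigma$ is equivalent to $L\Sigma^{-1}L^T\prec I_k$. Let $\eps\sim\mathcal N(0,I_k)$ be independent of $V$, and define
\[
\tilde U=L\Sigma^{-1}W^{\perp X,Z}+(I_k-L\Sigma^{-1}L^T)^{1/2}\eps,\qquad U=\sum_{l=1}^qA_lZ_l+\tilde U.
\]
Then $\tilde U$ is uncorrelated with $(X,Z)$, $\var(\tilde U)=I_k$ and $\cov(\tilde U,W)=L$. The matrix $\var(V,U)$ is positive definite because $\var(U^{\perp V})$ is.
\end{proof}

If $V$ is Gaussian, so is $(V,U)$ in this construction. Its law is then that of a linear structural equation model with causal order $(X,U,Z,D,Y)$, in which $\beta$ is the direct effect of $D$ on $Y$.

\paragraph{Derivation of Table~\ref{tab}.}
Partial uncorrelatedness means that $\xd$ has coefficient zero in the regression of $U$ on $(X,Z)$. Hence, $U^{\perp X^I,Z}=\tilde U$ for every $I$, and
\[
\var(W^{\perp X^I,Z,U})=\Sigma_I-L^TL=\Sigma_I-M.
\]
This gives the first three rows and the last row. Likewise, $U^{\perp X^I,Z_{-l}}=A_lZ_l^{\perp X^I,Z_{-l}}+\tilde U$, so \eqref{eq:woodbury} holds for $C=(X^I,Z_{-l})$ with $K_{l,I}$ in place of $K_l$. The bound in the fourth row thus reads $(K_{l,I}^{-1}+A_l^TA_l)^{-1}\succeq(1-c)K_{l,I}$. Inverting both sides gives the stated constraint.

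\paragraph{Relation to \eqref{eq:hosman}.}
Replace $Y$ by $(Y-\beta(\Sigma)D)/\sqrt{s(\Sigma)}$ and $D$ by $D/\sqrt{\Sigma_{DD}}$. This makes $\Sigma=I_2$, and then
\begin{equation}\label{eq:det}
\det M=(1-s(S))(1-S_{DD})-S_{DD}\,\beta(S)^2.
\end{equation}
Here, $1-s(S)=R^2_{Y\sim U|X,Z,D}$ and $1-S_{DD}=R^2_{D\sim U|X,Z}$. So \eqref{eq:hosman} is equivalent to $\det M\ge0$.

\section{Proofs of Results in Section~\ref{sec:model}}

\subsection{The Partially Identified Region}

\begin{lemma}\label{lem:rankone}
Let $K\succ0$ be an $m\times m$ matrix, $w\in\R^m$ and $\mu\ge0$.
\begin{itemize}
\item[(i)] For all $A\in\R^{k\times m}$ and $\ell\in\R^k$ with $|\ell|=\mu$, there is $h\in\R^m$ with $hh^T\preceq A^TA$ and
\[
\|w-\mu h\|^2_{(K^{-1}+hh^T)^{-1}}\le\|w-A^T\ell\|^2_{(K^{-1}+A^TA)^{-1}}.
\]
\item[(ii)] For every $F\ge0$,
\[
\min_{hh^T\preceq FK^{-1}}\|w-\mu h\|^2_{(K^{-1}+hh^T)^{-1}}=\frac{(\|w\|_K-\mu\sqrt F)_+^2}{1+F}.
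\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function
\[
\varphi(u)=2u^Tw-u^TK^{-1}u-|Au|^2-2\mu|Au|
\]
is concave and tends to $-\infty$ as $|u|\to\infty$. Let $u$ be a maximizer. The first-order condition is
\[
w=K^{-1}u+A^TAu+\mu A^Tv
\]
for some $v$ with $|v|\le1$, where $v=Au/|Au|$ if $Au\ne0$. Put $h=A^Tv$, so that $hh^T\preceq A^TA$. Whether or not $Au=0$, we have $h^Tu=|Au|$ and $A^TAu=hh^Tu$. Hence, $w-\mu h=(K^{-1}+hh^T)u$.

We now use $\|z\|^2_{C^{-1}}=\max_{u'}\{2u'^Tz-u'^TCu'\}$, where the maximum is attained at $u'=C^{-1}z$. The left-hand side of the claim equals
\[
2u^T(w-\mu h)-u^T(K^{-1}+hh^T)u=\varphi(u).
\]
The right-hand side is at least $2u^T(w-A^T\ell)-u^T(K^{-1}+A^TA)u$. This is at least $\varphi(u)$, because $u^TA^T\ell\le\mu|Au|$.

(ii) The constraint is equivalent to $\|h\|_K^2\le F$ and implies $(K^{-1}+hh^T)^{-1}\succeq K/(1+F)$. The triangle inequality then shows that the minimum is at least the stated value. If $\|w\|_K\le\mu\sqrt F$, equality holds for $h=w/\mu$, or for $h=0$ when $w=0$. Otherwise, take $h=\sqrt F\,w/\|w\|_K$. Then $(K^{-1}+hh^T)Kw=(1+F)w$ and $w-\mu h$ is a multiple of $w$, which gives equality.
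\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $U\in\R^k$ be admissible. Then $M=L^TL$ has rank at most $k$. Fix $l$ and let $\tau$ attain the minimum in \eqref{eq:excl}. Apply Lemma~\ref{lem:rankone}(i) with $K=K_l$, $A=A_l$, $w=\Pi_lx_\tau$ and $\ell=Lx_\tau$, noting that $|\ell|^2=M[\tau]$. The resulting $h$ satisfies $hh^T\preceq A_l^TA_l$, so $hh^T\in\Lc_l$. The expression in braces in \eqref{eq:general} is at most $s(S)/(1-R_l^2)$. Since $R_l^2\le g_l(S)$, inequality \eqref{eq:general} follows.

Conversely, suppose that $\rank M\le k$ and that $(\tau_l,h_l)$ satisfies the condition for group $l$. Choose $L\in\R^{k\times2}$ with $L^TL=M$. For each $l$, choose a unit vector $c_l\in\R^k$ with $Lx_{\tau_l}=\sqrt{M[\tau_l]}\,c_l$ and set $A_l=c_lh_l^T$. Then
\[
A_l^TA_l=h_lh_l^T\in\Lc_l,\qquad A_l^TLx_{\tau_l}=\sqrt{M[\tau_l]}\,h_l.
\]
As $S\succ0$, Proposition~\ref{prop:param}(ii) provides a $U$ with these parameters that is partially uncorrelated with $\xd$. Evaluating \eqref{eq:excl} at $\tau_l$ and using \eqref{eq:general} gives $(1-g_l(S))\,s(S)/(1-R_l^2)\le s(S)$. Thus, $R_l^2\le g_l(S)$ and $U$ is admissible.

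A standard constraint has $\Lc_l=\{\Lambda\colon0\preceq\Lambda\preceq FK_l^{-1}\}$ with $F=e_l/(1-e_l)$. Since $\|\Pi_lx_\tau\|^2_{K_l}=B_l[\tau]$, Lemma~\ref{lem:rankone}(ii) turns \eqref{eq:general} into \eqref{eq:main}. The minimum over $\tau$ is attained because $S\succ0$. Finally, the rank condition is void for $k\ge2$.
\end{proof}

We record one consequence for the direct model. Suppose that $S$ is admissible, that is, it satisfies the conditions of the theorem for $k=2$, and let $t=\beta(S)$ and $d=(1-a)\Sigma_{DD}$. The matrix
\begin{equation}\label{eq:lower}
S-(S_{DD}-d)\,(t,1)^T(t,1)
\end{equation}
has the same values of $\beta(\cdot)$ and $s(\cdot)$ as $S$, and its $DD$-entry is $d$. It is also admissible, because the replacement lowers $S[\tau]$ and raises $M[\tau]$ for every $\tau$.

\subsection{The Closed-form Bound}\label{app:closed}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:closed}}]
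Let $G=g/(1-g)$ and note that $e+G=(1-e)(\kappa-1)$. For a pair $(S,\tau)$, write $\beta=\beta(S)$, $y=s(S)$ and
\[
r=S_{DD}(\tau-\beta)^2,\qquad\mu^2=M[\tau]=\Sigma[\tau]-y-r,\qquad\nu^2=Gy-r.
\]
By \eqref{eq:square}, condition \eqref{eq:main} holds if and only if there is a $\tau$ with $Gy-r\ge0$ and
\begin{equation}\label{eq:munu}
\sqrt{(1-e)B[\tau]}\le\sqrt e\,\mu+\nu,
\end{equation}
where $\mu,\nu\ge0$. The combination
\[
\eta:=\mu^2+\nu^2/G=\Sigma[\tau]-r/g
\]
does not depend on $y$.

(i) The Cauchy--Schwarz inequality gives $(\sqrt e\,\mu+\nu)^2\le(e+G)\eta$. Equality holds if and only if
\[
\nu^2/G=\theta^*\eta,\qquad\text{where }\ \theta^*:=\frac G{e+G}=\frac{g\kappa}{\kappa-1}.
\]
Hence, \eqref{eq:munu} implies $B[\tau]\le(\kappa-1)\eta$. By \eqref{eq:square} applied to $Q$, this is the inequality
\begin{equation}\label{eq:ellipse}
\omega_1(\tau-\beta_\kappa)^2+\frac{(\kappa-1)S_{DD}}g(\tau-\beta)^2\le\Delta.
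\end{equation}
Since $S_{DD}\ge d$, the left-hand side is at least
\[
\min_{\tau'}\{\omega_1(\tau'-\beta_\kappa)^2+\omega_2(\tau'-\beta)^2\}=\frac{(\beta-\beta_\kappa)^2}{\omega_1^{-1}+\omega_2^{-1}}.
\]

(ii) If $\beta=t_\pm$, all inequalities in (i) are equalities. This forces $\tau=\tau_\pm$ and, because $\tau_\pm\ne t_\pm$, also $S_{DD}=d$. It further forces $\eta=B[\tau_\pm]/(\kappa-1)$ and $y=r/G+\theta^*\eta=y_\pm$. So $S=S_\pm$, and the three conditions are necessary.

Conversely, the pair $(S_\pm,\tau_\pm)$ satisfies \eqref{eq:ellipse} with equality, so $\eta=B[\tau_\pm]/(\kappa-1)\ge0$. By the choice of $y_\pm$, it has $\nu^2=G\theta^*\eta$ and $\mu^2=(1-\theta^*)\eta$. Thus, \eqref{eq:munu} holds with equality, and Theorem~\ref{thm:main} applies.

(iii) The set $\Sc=\{S\preceq\Sigma\colon S_{DD}\ge d,\ s(S)\ge(1-b)s(\Sigma)\}$ is compact, and $r\le Gy$ bounds $\tau$. All remaining conditions are closed, so $\pir_k$ is compact.

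Let $(S,\tau)$ attain the upper end $\beta<t_+$ of $\pir_2$; the lower end is analogous. By \eqref{eq:lower}, we may assume $S_{DD}=d$. If $\det M=0$, a scalar confounder attains the end. Suppose then that $M\succ0$ and $y>(1-b)s(\Sigma)$. These inequalities, and $\eta\ge\mu^2>0$, persist under small changes of $(\beta,\tau,y)$.

Write $y=r/G+\theta\eta$ with $\theta\in[0,1)$, and use $(\beta,\tau,\theta)$ as coordinates. Then \eqref{eq:munu} becomes
\[
(1-e)B[\tau]\le\chi(\theta)^2\eta,\qquad\chi(\theta)=\sqrt{e(1-\theta)}+\sqrt{G\theta}.
\]
The function $\chi$ is strictly concave and has its maximum at $\theta^*$. If $\theta\ne\theta^*$, a small move of $\theta$ towards $\theta^*$ makes the inequality strict, after which $\beta$ can be increased. If $\theta=\theta^*$, the inequality is \eqref{eq:ellipse}, which describes an ellipse in $(\beta,\tau)$. A small move along the segment towards $(t_+,\tau_+)$ stays in this ellipse and increases $\beta$. Both cases contradict maximality.
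\end{proof}

\section{Proofs of Results in Section~\ref{sec:comp}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:comp}}]
(i) Groups without an exclusion bound impose no condition and can be ignored. Let $E=\diag(1,0)$ and write $S=yE+d\,(t,1)^T(t,1)$. The function $s(C)=\min_\tau C[\tau]$ is concave, so the values of $y$ with $S\in\Sc$ form an interval.

The function $\gamma_l=s(S)/(1-g_l(S))$ is concave in $y$. For a direct exclusion bound it is linear. For a comparative bound it equals
\[
\left(\frac{1-b_{ZY}}{s(S)}+\frac{b_{ZY}}{s(\Sigma_{-j}-M)}\right)^{-1},
\]
a weighted harmonic mean of positive concave functions. For several bounds it is the minimum of such functions.

For each group, replace $x_\tau x_\tau^T$ by a matrix $P_l\succeq0$ with $(P_l)_{YY}=1$. With the trace inner product, \eqref{eq:main} is relaxed to
\begin{equation}\label{eq:relax}
\Big(\sqrt{(1-e_l)\langle B_l,P_l\rangle}-\sqrt{e_l\langle M,P_l\rangle}\Big)_+^2\le\langle N_l,P_l\rangle,\qquad N_l:=\gamma_lE-S.
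\end{equation}
Since $(P_l)_{YY}=1$, the terms $\langle S,P_l\rangle$ and $\langle M,P_l\rangle$ are affine in $(y,P_l)$. Also,
\[
(\sqrt u-\sqrt v)_+^2=\sup_{0<\lambda\le1}\{(1-\lambda)u-(\lambda^{-1}-1)v\}
\]
is convex on $[0,\infty)^2$. The relaxed problem is thus convex in its $2q+1$ variables.

Exactness follows from a rank reduction in the manner of \citet{pataki}. Fix $y$ and drop the index $l$. If a feasible $P$ is singular, it equals $x_\tau x_\tau^T$ for some $\tau$. Suppose that $P\succ0$. Symmetric $2\times2$ matrices form a three-dimensional space, so there is a symmetric $H\ne0$ with $\langle M,H\rangle=\langle N,H\rangle=0$ and $\langle B,H\rangle\le0$. If $H\succeq0$, then $\langle B,H\rangle=0$ and we replace $H$ by $-H$. For some $\lambda>0$, the matrix $P+\lambda H$ is then of the form $xx^T$, and it still satisfies \eqref{eq:relax}.

If $x\ne0$, its first entry is non-zero, because $x^TNx\ge0$ and $N_{DD}<0$. By homogeneity, we may rescale $x$ to some $x_\tau$. If $x=0$, then $\langle M,P\rangle=\langle N,P\rangle=0$. By \eqref{eq:relax} and $P\succ0$, this gives $M=B=0$, and $\tau=t$ satisfies \eqref{eq:main}. The claim for the direct model follows from \eqref{eq:lower}.

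(ii) The matrices $\Sigma_I$, $B_l$ and the numbers $e_l$ are rational and can be computed in polynomial time. The minimum in \eqref{eq:main} does not involve $g_l$, so the exclusion bounds can be imposed one at a time. Each bound is then a first-order formula over $\R$ in the three entries of $S$, with a bounded number of variables and polynomials, all of bounded degree. Eliminating the quantifiers bound by bound yields a linear number of polynomials of bounded degree in $S$. We add $S_{YD}=tS_{DD}$, and also $\det M=0$ if $k=1$, and project onto $t$. For a fixed number of variables, cylindrical algebraic decomposition performs these steps in polynomial time \citep{collins}. The projection is a semialgebraic subset of $\R$, hence a finite union of intervals. This last conclusion does not require rational inputs.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limits}}]
(i) Appending independent noise to $U$ shows that $\pir_k\subseteq\pir_{k+1}$. Now let $U$ be admissible with $k>q+1$. Consider the regression of $Y$ on $(D,X,Z,U)$ and the $q$ regressions on $(D,X,Z_{-J},U)$. Each uses one linear combination of $U$. Let $U'$ consist of $q+1$ linearly independent combinations of $U$ whose span contains all of these. Replacing $U$ by $U'$ leaves the $q+1$ regressions unchanged, and with them $\beta$ and the exclusion parameters. It cannot increase any $R^2_{T\sim U|C}$. So $U'$ is admissible.

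For the second claim, let there be no covariates and let $T=(D,Z_1,\ldots,Z_q)$ have identity covariance matrix, with coordinates indexed by $0,\ldots,q$. Let $Y=\sum_jZ_j+\eps_Y$, where $\eps_Y$ has unit variance and is uncorrelated with $T$. Impose $R^2_{v^TT\sim U}\le1/2$ for all $v\neq0$, and $R^2_{Y\sim Z_j|Z_{-j},U,D}\le1/3$ for all $j$.

Normalize $\var(U^{\perp T})=I_k$, write $U=AT+U^{\perp T}$, and put $\ell=\cov(U^{\perp T},Y)$ and $\xi=A^T\ell$. As in the proof of Proposition~\ref{prop:param}, all $A$ and all $|\ell|<1$ occur, and $\var(T^{\perp U})=(I+A^TA)^{-1}$. In the regression of $Y$ on $(T,U)$, the coefficient of $D$ is $\beta=-\xi_0$, the coefficient of $Z_j$ is $1-\xi_j$, and the residual variance is $z^2:=1-|\ell|^2$ with $z>0$. With $A_j$ denoting the columns of $A$, the bounds read
\[
A^TA\preceq I,\qquad\frac{(1-\xi_j)^2}{(1+|A_j|^2)\,z^2}\le\frac12\quad(j=1,\ldots,q).
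\]
They imply $|\xi|\le|\ell|$ and $\xi_j\ge1-z$, so
\[
\beta^2\le1-z^2-q(1-z)^2\le\frac1{q+1}.
\]
Equality is attained by $A=I_{q+1}$ and $\ell=((q+1)^{-1/2},(q+1)^{-1},\ldots,(q+1)^{-1})^T$. Conversely, equality requires $|A_j|=1$ for all $j\ge1$ and $|A^T\ell|=|\ell|$. The positive semidefinite matrix $I-A^TA$ then annihilates the coordinate vectors $1,\ldots,q$ and the vector $\xi$. As $\xi_0\ne0$, we obtain $A^TA=I_{q+1}$ and $k\ge q+1$.

(ii) We reduce from \textsc{Partition}, which is NP-complete \citep{karp}: given positive integers $v=(v_1,\ldots,v_m)^T$, is there $\zeta\in\{-1,1\}^m$ with $v^T\zeta=0$? Let there be no covariates and let $\var(Z)=K=I+vv^T$. Let $D$ and $\eps_Y$ have unit variance and be uncorrelated with each other and with $Z$, and let $Y=\sum_jZ_j+\eps_Y$. With $F=2m$, impose
\[
R^2_{D\sim U|Z}\le\tfrac12,\qquad R^2_{Y\sim U|Z,D}=0,\qquad\rho^2_{Z\sim U}\le\frac F{1+F},\qquad\frac{1-R_j^2}{R_j^2}\ge(1+F)(K^{-1})_{jj}+2.
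\]
The last inequality is a rational upper bound on the exclusion parameter of $Z_j$.

Here $\Sigma=I_2$. The first two bounds mean that $L=(0,\ell)$ with $|\ell|^2\le1/2$, so $\beta=0$. The third means that $A^TA\preceq FK^{-1}$, where $A=(A_1,\ldots,A_m)$. Put $\zeta=A^T\ell$. Formula \eqref{eq:excl} for the group $\{Z_j\}$ gives
\[
\frac{R_j^2}{1-R_j^2}=\min_\tau\Big\{(1-|\ell|^2)\tau^2+\frac{(1+\tau\zeta_j)^2}{(K^{-1})_{jj}+|A_j|^2}\Big\}=\Big((K^{-1})_{jj}+|A_j|^2+\frac{\zeta_j^2}{1-|\ell|^2}\Big)^{-1}.
\]
If $U$ is admissible, then $|A_j|^2\le F(K^{-1})_{jj}$, and therefore $\zeta_j^2\ge1$ for every $j$. On the other hand,
\[
|\zeta|^2+(v^T\zeta)^2=\ell^TAKA^T\ell\le F|\ell|^2\le m.
\]
So $\zeta\in\{-1,1\}^m$ and $v^T\zeta=0$. Conversely, given such a $\zeta$, the parameters $A=\sqrt FK^{-1/2}$ and $\ell=K^{1/2}\zeta/\sqrt F$ satisfy all bounds. This proves the hardness.

Since $\zeta_j^2=1$, every admissible $U$ has $|A_j|^2=F(K^{-1})_{jj}$ for all $j$. The positive semidefinite matrix $FK^{-1}-A^TA$ thus has zero diagonal and vanishes, so $k\ge m$. For even $m$, the instance $v=(1,\ldots,1)^T$ has a solution, which proves the last claim.
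\end{proof}

\section{Proofs of Results in Sections~\ref{sec:inference} and~\ref{sec:example}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:boot}}]
The effect $\beta$ and all bounds are semialgebraic in $\var(V,U)$. Every positive definite extension of $\Gamma$ is realized by a linear function of $V$ plus independent noise. By the Tarski--Seidenberg theorem, the set $\mathcal G$ of matrices $\Gamma$ with a non-empty, bounded PIR is therefore semialgebraic, and so are the functions $\beta_{\min}$ and $\beta_{\max}$ on $\mathcal G$.

By $C^1$ cell decomposition \citep[Chapter~7]{vdd}, $\mathcal G$ is a finite union of semialgebraic cells on each of which both functions are continuously differentiable. The cells that are not open have lower dimension, so they lie in the zero set of a non-zero polynomial $P$ \citep[Section~2.8]{bcr}. If $\Gamma\in\mathcal G$ and $P(\Gamma)\ne0$, both functions are thus defined and continuously differentiable in a neighbourhood of $\Gamma$.

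The matrix $\hat\Gamma$ is a smooth function of sample means with finite variances. Asymptotic normality and bootstrap consistency follow from the delta method and its bootstrap version \citep[Theorems~3.1, 23.4 and~23.5]{vdv}. The limit laws are continuous and symmetric when the variances are positive. Each one-sided percentile bound then fails with probability tending to $\alpha/2$ \citep[Lemma~23.3]{vdv}, and the union bound completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:ratio}}]
We use the notation of Appendix~\ref{app:closed}. In both cases, $\Sigma=I_2$ and $B$ is diagonal. This is realized by $D=\sqrt{B_{DD}}\,Z_1+\eps_D$ and $Y=\sqrt{B_{YY}}\,Z_2+\eps_Y$ with independent standard normal variables on the right, where $Z_2$ is omitted if $B_{YY}=0$. Then $\beta_\kappa=0$, and the regions are symmetric about zero. Below, $(S,\tau)$ attains $\beta=\max\pir_1$, so that $\det M=0$.

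\emph{One instrument.} Let $B=\diag(0,1)$ and fix $a\in(0,1)$ and $b\in(a/2,1)$. Put $g=\epsilon$ and $e=\epsilon a/(1-a)$, and let $\epsilon\downarrow0$. Then $\Delta=\kappa-1\sim\epsilon/(1-a)$ and $\omega_1,\omega_2\to1$. It follows that $t_+^2\sim2\epsilon/(1-a)$ and $S_+\to\diag(1-a/2,1-a)\prec I_2$. By Theorem~\ref{thm:closed}, $\max\pir_2=t_+$ for small $\epsilon$.

The set $\pir_1$ contains $0$, as $S=I_2$ is admissible. By \eqref{eq:ellipse}, $\beta$ and $\tau$ are $O(\sqrt\epsilon)$, so $M_{YD}\to0$. Every subsequence therefore has a further subsequence along which $M_{DD}\to0$ or $M_{YY}\to0$.

If $M_{DD}\to0$, then \eqref{eq:ellipse} gives $\beta^2\le(1+o(1))\{\epsilon/(1-a)+\epsilon\}$. If $M_{YY}\to0$, then $\mu\to0$, and \eqref{eq:munu} gives $|\tau|\le\nu+o(\sqrt\epsilon)$. We also have $|\beta|\le|\tau|+\sqrt{r/(1-a)}$ and $\nu^2+r\le G$, so the Cauchy--Schwarz inequality yields the same bound on $\beta^2$. Consequently,
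\[
\limsup_{\epsilon\downarrow0}\frac{\beta^2}{t_+^2}\le\frac{2-a}2,
\]
and the right-hand side tends to $1/2$ as $a\to1$.

\emph{Two instruments.} Fix $a,e,g\in(0,1)$ and $b\in(1-\theta^*,1)$. Let $B=\diag(\kappa-1-\epsilon,\kappa)$ and $\epsilon\downarrow0$. Then $\Delta=\epsilon$, $\omega_1=1$ and $S_+\to\diag(\theta^*,1-a)\prec I_2$. For small $\epsilon$, Theorem~\ref{thm:closed} gives
\[
(\max\pir_2)^2=t_+^2=\epsilon\Big(1+\frac g{(\kappa-1)(1-a)}\Big).
\]
The set $\pir_1$ contains $0$, as $S=\diag(\theta^*,1)$ satisfies \eqref{eq:munu} with $\tau=0$.

By \eqref{eq:ellipse}, $\beta,\tau\to0$. By \eqref{eq:munu}, every limit point of $y$ then satisfies $\chi(y)\ge\sqrt{e+G}=\chi(\theta^*)$, so $y\to\theta^*<1$. Now $\det M=0$ and \eqref{eq:det} force $S_{DD}\to1$. Applying \eqref{eq:ellipse} once more gives
\[
\beta^2\le\epsilon\Big(1+\frac g{\kappa-1}+o(1)\Big).
\]
Hence, $\limsup_{\epsilon\downarrow0}\beta^2/t_+^2$ can be made arbitrarily small by choosing $a$ close to $1$.
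\end{proof}

\end{document}
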